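\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\Zend}{Z_{\mathrm{end}}}
\newcommand{\Zstart}{Z_{\mathrm{start}}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{Exact guarantees and an optimal algorithm\\
for rollercoasters with two run lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k_+,k_-)$-rollercoaster is a sequence whose increasing runs have at
least $k_+$ points and whose decreasing runs have at least $k_-$ points.
For $k_+=k_-$, Kim and Manea [arXiv, 2026] determined the length of such
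a subsequence that every $n$-point permutation must contain. We determine
it for all $k_+,k_-$. With $a=k_+-1\le b=k_--1$, it is $0$ for
$n\le ab$, it is $a+b-\lfloor\sqrt{a^2+b^2-n}\rfloor$ for $b^2<n<2ab$,
and it is $\ceil{n/b}$ otherwise. The same guarantee holds in every
two-colouring of an ordered complete graph, which is new even for $a=b$.

We also give a deterministic algorithm that returns a longest
rollercoaster of a sequence in $O(n\log k)$ time and $O(n)$ space, where
$k=\max(k_+,k_-)$. The best previous bounds were $O(nk\log k)$ and
$O(n\log^2n)$. Ours matches the $\Omega(n\log k)$ comparison lower bound
of Gawrychowski, Manea and Serafin [Algorithmica, 2022], closing the gap
left open by them and by Kim and Manea.
\end{abstract}

\paragraph*{Disclosure of AI assistance.}
This paper was written by an AI system. The proofs have not been
machine-checked, and the algorithm has not been implemented.

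\section{Introduction}

A \emph{run} of a sequence of distinct values is a maximal contiguous
monotone part; neighbouring runs overlap in a turning point. Fix integers
$k_+,k_-\ge2$. A sequence with at least two points is a
\emph{$(k_+,k_-)$-rollercoaster}, or just a rollercoaster, if each
increasing run has at least $k_+$ points and each decreasing run has at
least $k_-$ points. The case $k_+=k_-=k$ gives the
\emph{$k$-rollercoasters} of Biedl et al.~\cite{Biedl}. By symmetry we
assume $k_+\le k_-$, and we put $a=k_+-1$ and $b=k_--1$.

Let $\rc(S)$ be the largest number of points in a rollercoaster
subsequence of $S$, or zero if there is none. Let $f_{a,b}(n)$ be the
minimum of $\rc(S)$ over all permutations $S$ of $[n]=\{1,\ldots,n\}$.
The Erd\H{o}s--Szekeres theorem~\cite{ES} says that $f_{a,b}(n)>0$
exactly when $n>ab$. Biedl et al.\ proved $f_{2,2}(n)=\ceil{n/2}$ for
$n\ge8$, and found $f_{q,q}(n)$ asymptotically up to a factor of two.
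Kim and Manea~\cite{KM} then found $f_{q,q}(n)$ for all $q$ and $n$.

Their formula is exact, so we strengthen their theorem by removing two of
its hypotheses: that the two thresholds agree, and that the directions
come from an order on values. A \emph{colouring} is a finite linearly
ordered set of points with an arbitrary sign, $+$ or $-$, on each pair. A
run of a subsequence is then a maximal contiguous part whose consecutive
pairs have one sign, and rollercoasters are defined as before. A
permutation is the colouring that gives $+$ to its increasing pairs.

\begin{theorem}\label{thm:main}
For all integers $1\le a\le b$ and $n\ge0$,
\[
 f_{a,b}(n)=
 \begin{cases}
  0,&n\le ab,\\
  a+b-\floor{\sqrt{a^2+b^2-n}},&b^2<n<2ab,\\
  \ceil{n/b},&\text{otherwise}.
 \end{cases}
\]
Every $n$-point colouring $S$ satisfies $\rc(S)\ge f_{a,b}(n)$, and an
explicit permutation attains equality.
\end{theorem}

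For permutations and $a=b$, this is the main theorem of~\cite{KM}. As an
unequal example, $f_{3,4}(n)$ is $0$ for $n\le12$, is $4$ for
$13\le n\le16$, is $5$ for $17\le n\le21$, and is $\ceil{n/4}$
afterwards. The middle range disappears once $b\ge2a$.

\paragraph*{Proof strategy.}
We keep the framework of~\cite{KM}. We bound the size of an input with
$\rc(S)\le L$, reduce large $L$ to $L=2a+w$ with $w<a$, and divide into
three classes the points at which one rollercoaster ends and another
starts. Kim and Manea count these points using horizontal cuts, an
exchange of crossing chains, and an induction. The first two steps need
an order on values. We replace all three by one injection into
$[b]\times[w]$ (Lemma~\ref{lem:core}).

\paragraph*{Our algorithmic results.}
Gawrychowski, Manea and Serafin~\cite{GMS} compute a longest
$k$-rollercoaster in $O(nk^2)$ or $O(n\log^2n)$ time. They prove that
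$\Omega(n\log k)$ comparisons are needed, and ask to close the gap. Kim
and Manea improve the first bound to $O(nk\log k)$, with $O(nk)$ space,
and repeat the question. We show that the lower bound is the truth.

\begin{theorem}\label{thm:algorithm}
Let $k=\max(k_+,k_-)$. A longest $(k_+,k_-)$-rollercoaster in a sequence
of $n$ distinct values can be found deterministically in $O(n\log k)$
time and $O(n)$ space. Input values are accessed only through
comparisons.
\end{theorem}

Kim and Manea also find a $k$-rollercoaster of the guaranteed length $f$
in $O(n\log f)$ time, and ask whether $O(n\log k)$ is possible for all
$n$ and $k$. Theorem~\ref{thm:algorithm} answers this too. As a
by-product, we obtain the longest increasing subsequence lengths of all
sliding windows of a sequence in $O(n\log n)$ time
(Corollary~\ref{cor:windows}).

\paragraph*{Related work.}
Albert et al.~\cite{Albert} report longest increasing subsequences of
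sliding windows in $O(n\log\log n)$ time plus the size of the output.
Tiskin~\cite{Tiskin} gives the length for any window after
$O(n\log^2n)$ preprocessing, and Korogi~\cite{Korogi} recently reached
this bound with weights. We avoid preprocessing all windows.

Several ingredients of our algorithm are known. The recurrence and the
alternating segments come from~\cite{GMS}. Keeping one search position
per monotone subsequence, with an analysis by concavity, comes
from~\cite{KM}. The nesting of patience-sorting states underlies
\cite{Albert}, and our ``drops'' are the sinks of Hammersley's
process~\cite{CG}. Recursing on both sides of a middle optimal solution
is classical~\cite{Maes,Stout}, and tabulating intervals by their scale
is folklore. The main new point is that the successor searches made for
one point, over all levels of such a recursion, can be done in
logarithmic total time (Proposition~\ref{prop:nested}).

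\section{Definitions for colourings and rollercoasters}

Write $p\prec_\sigma p'$ if $p$ precedes $p'$ and their pair has sign
$\sigma$, and write $\bar\sigma$ for the other sign. A
\emph{$\sigma$-chain} is a subsequence whose consecutive pairs have sign
$\sigma$. Lengths count points. The \emph{ranks} $e_\sigma(p)$ and
$s_\sigma(p)$ are the largest lengths of $\sigma$-chains ending and
starting at $p$. Extending a chain by one point shows that
\begin{equation}\label{eq:ranks}
 p\prec_\sigma p'\quad\Longrightarrow\quad
 e_\sigma(p)<e_\sigma(p')\ \text{ and }\ s_\sigma(p)>s_\sigma(p').
\end{equation}
As every pair has a sign, we obtain the following.

\begin{lemma}[Seidenberg~\cite{Seidenberg}]\label{lem:ranks}
The maps $p\mapsto(e_+(p),e_-(p))$ and $p\mapsto(s_+(p),s_-(p))$ are
injective. Hence a colouring whose $+$-chains have at most $h$ points and
whose $-$-chains have at most $v$ points has at most $hv$ points.
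\end{lemma}

If one rollercoaster ends at the point where another starts, we can
\emph{join} them. Their union is a rollercoaster, since no run gets
shorter. Finally, $R(h,v)$ is the permutation made of $h$ decreasing
blocks of $v$ points, each block above the previous one. Its longest
increasing and decreasing chains have $h$ and $v$ points.

\section{A sharp characterisation of $f_{a,b}(n)$}

Let $N_{a,b}(L)$ be the largest size of a colouring $S$ with
$\rc(S)\le L$.

\begin{theorem}\label{thm:size}
For all integers $1\le a\le b$ and $L\ge0$,
\[
 N_{a,b}(L)=
 \begin{cases}
  ab,&L\le a,\\
  a^2+b^2-(a+b-L)^2,&b<L<2a,\\
  bL,&\text{otherwise},
 \end{cases}
\]
and the maximum is attained by a permutation.
\end{theorem}

Deleting points cannot increase $\rc$. So Theorem~\ref{thm:size} shows
that the minimum of $\rc$, over $n$-point colourings or $n$-point
permutations, is the least $L$ with $N_{a,b}(L)\ge n$. The formula is
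strictly increasing for $L\ge a$, and its middle expression equals $bL$
at $L=b$ and $L=2a$. Solving for $L$ gives Theorem~\ref{thm:main}.

\paragraph*{Ends and starts.}
Let $\Zend$ and $\Zstart$ be the sets of points at which no rollercoaster
ends and none starts, respectively. A run of a rollercoaster is itself a
rollercoaster. Thus $p\in\Zend$ exactly when
$(e_+(p),e_-(p))\in[a]\times[b]$, and likewise for $\Zstart$. By
Lemma~\ref{lem:ranks}, each set has at most $ab$ points.

\subsection{The case of short rollercoasters}

\paragraph*{The range $L\le b$.}
If $\rc(S)\le L$, then $+$-chains have at most $\max(a,L)$ points and
$-$-chains have at most $b$. So $|S|\le b\max(a,L)$, with equality for
$R(\max(a,L),b)$.

\paragraph*{The upper bound for $b<L<2a$.}
Put $u=L-a$, $t=2a-L$, $u'=L-b$ and $t'=2b-L$, so that $u+t=a$ and
$u'+t'=b$. Let $\rc(S)\le L$. A join has at least $2a+1$ points, so
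$S=\Zend\cup\Zstart$. A point $p\in\Zend\setminus\Zstart$ has $s_+(p)>a$
or $s_-(p)>b$. No chain has more than $L$ points, so $e_+(p)\le u$ or
$e_-(p)\le u'$. This rules out $tt'$ of the $ab$ ending pairs, and
\[
 |S|\le2ab-tt'=a^2+b^2-(a+b-L)^2.
\]

\paragraph*{The matching construction.}
We use the seven-block layout of~\cite{KM} with new block shapes. The
blocks occupy intervals of positions and of values, and are listed from
left to right.
\begin{center}\small
\begin{tabular}{@{}lccccccc@{}}
\toprule
Block&$C_1$&$C_2$&$C_3$&$C_4$&$C_5$&$C_6$&$C_7$\\
\midrule
Value rank&3&6&1&4&2&7&5\\
Shape&$R(u,u')$&$R(t,u')$&$R(u,t')$&$R(t,t')$&$R(t,u')$&$R(u,t')$&$R(u,u')$\\
\bottomrule
\end{tabular}
\end{center}
There are $2ab-tt'$ points. An increasing chain meets at most one block
from each of the groups $\{C_1,C_3\}$, $\{C_2,C_4,C_5\}$, $\{C_6,C_7\}$,
which contribute at most $u,t,u$ points. For a decreasing chain the
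groups are $\{C_1,C_2\}$, $\{C_3,C_4,C_6\}$, $\{C_5,C_7\}$, contributing
at most $u',t',u'$. So all chains have at most $L$ points. In both
groupings, $C_1,\ldots,C_4$ avoid the last group and therefore lie in
$\Zend$. Similarly $C_4,\ldots,C_7$ lie in $\Zstart$. No point can then
be a turning point, and $\rc\le L$.

\subsection{The case of long rollercoasters}

Let $L\ge2a$. A rollercoaster in $R(L,b)$ has no decreasing run, so
$N_{a,b}(L)\ge bL$. For the upper bound, the following version of a lemma
of~\cite{KM} lets us assume $L<3a$.

\begin{lemma}\label{lem:window}
For $L\ge a$, we have $N_{a,b}(L)\le N_{a,b}(L-a)+ab$.
\end{lemma}
\begin{proof}
Let $\rc(S)\le L$, and let $H$ consist of the last points of
rollercoasters with more than $L-a$ points. No rollercoaster starts in
$H$, as joining would add at least $a$ points. So $H\subseteq\Zstart$ and
$|H|\le ab$. Also $\rc(S\setminus H)\le L-a$.
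\end{proof}

The remaining range rests on the next count.

\begin{lemma}\label{lem:core}
Let $c>w\ge0$ be integers, and let $P$ be a colouring whose chains have
at most $c$ points. Suppose that each point has integer labels
$x_+,x_-,y_+,y_-$ such that
\begin{enumerate}
\item[(i)] $p\prec_\sigma p'$ implies $x_\sigma(p)<x_\sigma(p')$ and
$y_\sigma(p)>y_\sigma(p')$;
\item[(ii)] at each point, $\max(x_+,x_-)$ and $\max(y_+,y_-)$ are
positive and have sum at most $w+1$.
\end{enumerate}
Then $|P|\le cw$.
\end{lemma}
\begin{proof}
Call a point \emph{$\sigma$-pure} if $x_{\bar\sigma}\le0$ and
$y_{\bar\sigma}\le0$ there; then $x_\sigma,y_\sigma\ge1$. Suppose that
$p\prec_\sigma p'$ are pure of opposite signs. If $p$ is $\sigma$-pure,
then $x_\sigma(p')>1$. If $p'$ is $\sigma$-pure, then $y_\sigma(p)>1$.
Either contradicts the purity of the other point. The hypotheses are
symmetric in the signs, so we may assume that all pure points are
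$+$-pure.

Let $M$ be the set of pure points, let $U$ be the set of points with
$x_+,y_-\ge1$, and let $D$ be the rest. By (ii), points of $D$ have
$x_-,y_+\ge1$. For $i,j\in[w]$ put
\[
 U_i=\{p\in U:x_+(p)=i\},\qquad D_j=\{p\in D:y_+(p)=j\}.
\]
By (i), all pairs inside one of these sets have sign $-$. So $y_-$ takes
distinct values in $[w+1-i]$ on $U_i$, and $x_-$ takes distinct values in
$[w+1-j]$ on $D_j$. Hence
\begin{equation}\label{eq:triangles}
 |U_i|\le w+1-i,\qquad |D_j|\le w+1-j.
\end{equation}

Let $p\in M$, $i=x_+(p)$ and $j=y_+(p)$. By (i), every pair formed by $p$
and a point of $U_i\cup D_j$ has sign $-$. Since $y_-(p)\le0$, all of
$U_i$ precedes $p$. Since $x_-(p)\le0$, all of $D_j$ follows $p$. If
$d(p)$ is the largest length of a $-$-chain of $P$ ending at $p$, then
\begin{equation}\label{eq:between}
 |U_i|<d(p)\le c-|D_j|.
\end{equation}

We now map $P$ into $[c]\times[w]$. Call a cell \emph{low} if its
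coordinates sum to at most $w+1$, and \emph{high} otherwise.
\begin{itemize}
\item Map $U_i$ bijectively to the cells $(h,i)$ with $1\le h\le|U_i|$.
These are low by~\eqref{eq:triangles}.
\item Map $D_j$ bijectively to the cells $(h,w+1-j)$ with
$c-|D_j|<h\le c$. By~\eqref{eq:triangles}, their coordinate sums are at
least $c+1$, so they are high.
\item Map $p\in M$ to $(d(p),x_+(p))$ if this cell is low. Otherwise map
it to $(d(p),w+1-y_+(p))$, which is then high by (ii).
\end{itemize}
By~\eqref{eq:between}, a point of $M$ shares no low cell with $U$ and no
high cell with $D$. Two points of $M$ with equal $d$ form a $+$ pair, so
they differ in both $x_+$ and $y_+$. They too can share neither a low nor
a high cell. The map is therefore injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
It remains to bound $|S|$ when $\rc(S)\le L=2a+w$ and $0\le w<a$. Let
$P=S\setminus(\Zend\cup\Zstart)$. With ranks measured in $S$, set
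\[
 x_+=e_+-a,\qquad x_-=e_--b,\qquad y_+=s_+-a,\qquad y_-=s_--b.
\]
Condition (i) is~\eqref{eq:ranks}. At a point of $P$, some $x_\sigma$ and
some $y_\tau$ are positive. For any such signs, joining the two chains
gives $e_\sigma+s_\tau-1\le2a+w$, so $x_\sigma+y_\tau\le w+1$. This is
(ii). A chain of $b+1$ points in $P$ would be a rollercoaster, and joining
at both ends would give at least $2a+b+1>L$ points. So
Lemma~\ref{lem:core} applies with $c=b$, and $|S|\le2ab+bw=bL$.
\end{proof}

\section{An optimal algorithm for rollercoaster subsequences}
\label{sec:algorithm}

Now $S=(x_1,\ldots,x_n)$ is a sequence of distinct values. As
in~\cite{KM}, we use a word RAM with $\Omega(\log n)$-bit words and
constant-time comparisons. A threshold above $n$ may be replaced by
$n+1$. We reduce Theorem~\ref{thm:algorithm} to the task of appending one
run, which is solved in the appendices.

\subsection{The recurrence and the extension problem}

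Let $\ell_\sigma(i,j)$ be the largest length of a $\sigma$-chain in
$x_i,\ldots,x_j$, and zero if $j<i$. Define
\begin{equation}\label{eq:dp}
 E_\sigma(j)=\max\bigl(\{0\}\cup
 \{E_{\bar\sigma}(i)+\ell_\sigma(i,j)-1:\ell_\sigma(i,j)\ge k_\sigma\}\bigr).
\end{equation}
Both functions are nondecreasing. By induction on its runs, an $m$-point
rollercoaster ending at $j$ with a $\sigma$-run gives
$E_\sigma(j)\ge m-1$. Conversely, unfolding a positive $E_\sigma(j)$
gives sufficiently long chains of alternating signs, each ending no later
than the next begins. If two neighbouring chains share no endpoint, the
pair between them prolongs one of the two. Their union is thus a
rollercoaster with at least $E_\sigma(j)+1$ points. It suffices to compute
and unfold the larger of $E_+(n)$ and $E_-(n)$; if both are zero, there is
no rollercoaster.

An \emph{instance} consists of distinct values $x_1,\ldots,x_N$,
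nondecreasing integer weights $g(1),\ldots,g(N)$, and a threshold
$2\le\kappa\le k$. Its \emph{size} is $M=N+g(N)-g(1)$. Write
$\ell=\ell_+$ and
\[
 \phi(j)=\max\{i:\ell(i,j)\ge\kappa\},\qquad
 \psi(i)=\min\{j:\ell(i,j)\ge\kappa\},
\]
with defaults $0$ and $N+1$. Then $i\le\phi(j)$ exactly when
$\psi(i)\le j$. To \emph{solve} the instance is to compute, for all $j$,
\[
 T(j)=\max\{g(i)+\ell(i,j):1\le i\le\phi(j)\},
 \qquad\text{where }\max\emptyset=-\infty.
\]

\begin{proposition}\label{prop:extension}
An instance given with a partition into $O(k)$ monotone chains can be
solved in $O(M\log k)$ time and $O(M)$ space.
\end{proposition}

\subsection{Scans and summaries}

The \emph{scan with bound $\beta$} is patience sorting with weights. It
keeps a set $P$, initially empty, and does the following for
$j=1,\ldots,N$.
\begin{enumerate}
\item If $2\le j\le\beta$, make $g(j)-g(j-1)$ \emph{drops}. A drop deletes
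the minimum of $P$, if any.
\item Delete the least element of $P$ above $x_j$, if any, and insert
$x_j$.
\end{enumerate}
The \emph{full} scan has $\beta=N$, and a \emph{plain} scan makes no drops.
Let $\ell(i,j;y)$ be defined like $\ell(i,j)$ using only values below
$y$. After the drops up to position $\beta$ and the points up to
$j\ge\beta-1$,
\begin{equation}\label{eq:scan}
 \Phi_{\beta,j}(y):=\max_{i\le\beta}\bigl(g(i)+\ell(i,j;y)\bigr)
 =g(\beta)+|\{z\in P:z<y\}|.
\end{equation}
Indeed, the drops at $\beta$ replace the right side by its maximum with
$g(\beta)$. Point $j$ replaces it, for $y>x_j$, by its maximum with
$\Phi_{\beta,j-1}(x_j)+1$. The left side changes in the same ways. Note
that $T(j)=\Phi_{\phi(j),j}(\infty)$ when $\phi(j)\ge1$.

Store the $h$th smallest element of $P$ in cell $g(\beta)+h$ of an array,
where $\beta$ is the last position whose drops were made. There are $M$
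possible cells. A drop advances the left end of the occupied range, and
point $j$ writes only to cell $\rho(j)=\Phi_{\beta,j-1}(x_j)+1$.

\begin{lemma}\label{lem:fingers}
Suppose that the instance is partitioned into $O(k)$ monotone chains, and
that each point $j$ is processed in the array for a bound $\beta(j)\le j$,
where $\beta(\cdot)$ is nondecreasing. Then all cells $\rho(j)$ can be
found in $O(M\log k)$ time.
\end{lemma}
\begin{proof}
Use exponential search from the cell of the previous point of the same
chain, moved into the occupied range if necessary. Along an increasing
chain, $\rho$ increases. For $j<j'$ on a decreasing chain, the definition
of $\Phi$ gives
\[
 \rho(j')\le\rho(j)+(j'-j)+g(\beta(j'))-g(\beta(j)).
\]
So the increases along any chain sum to at most $M$, and its total
variation is $O(M)$. The $N$ search distances sum to $O(kM)$. By
concavity, the time is $O(N\log(2+kM/N))=O(M\log k)$.
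\end{proof}

The \emph{summary at $t$} is the increasing list of the elements of $P$
in the full scan, after the drops at $t$ and before $x_t$. Suppose that we
replace $x_1,\ldots,x_{t-1}$ by this list and give its entries weight
$g(t)$. Every scan with bound at least $t$ reaches $x_t$ with the same
set as before. By~\eqref{eq:scan}, the replacement preserves all later
summaries, and it preserves $T(j)$ whenever $\phi(j)\ge t$.

\subsection{Proof of Theorem~\ref{thm:algorithm}}

\paragraph*{Stages.}
Let $\sigma_0,\sigma_1,\ldots$ be alternating signs, and put $t_r=1$ for
$r\le0$. For $r\ge0$, let $t_{r+1}$ be the least $j$ with
$\ell_{\sigma_r}(t_r,j)\ge k_{\sigma_r}$, or $n+1$ if there is none.
Patience sorting finds these positions in $O(n\log k)$ time. Its piles
partition each \emph{segment} $[t_r,t_{r+1})$ into fewer than $k$
monotone chains.

While $t_{r-1}\le n$, stage $r$ computes $E_\sigma$ on
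$[t_{r-1},t_{r+1})$, where $\sigma=\sigma_r$. In stage $0$ these values
are zero. In a later stage, $E_{\bar\sigma}$ is known on $[1,t_r)$.
Reverse comparisons if $\sigma=-$, and take $\kappa=k_\sigma$ and
$g(i)=E_{\bar\sigma}(\min(i,t_r-1))$. Every required $j$ has
$\phi(j)<t_r$, so $E_\sigma(j)=\max(0,T(j)-1)$. For $r\ge2$ it also has
$\phi(j)\ge t_{r-2}$. We may therefore use the instance formed by the
summary at $t_{r-4}$ and the points in $[t_{r-4},t_{r+1})$. It consists
of at most $5k+1$ monotone chains, so Proposition~\ref{prop:extension}
applies. Its full scan supplies the summary at $t_{r-2}$ for stage $r+2$.

\paragraph*{Total size.}
Each point, and each unit increase of $E_+$ or $E_-$, is counted in
$O(1)$ instances, and $E_\pm\le n$. It remains to bound the summaries,
which are empty for $r\le4$. For $r\ge5$, put $t=t_{r-4}$ and
$t'=t_{r-5}$. Since $\ell_{\bar\sigma}(t',t)\ge k_{\bar\sigma}$, we have
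$g(t)\ge E_\sigma(t')$. For $i\le t'$, considering whether
$\ell(i,t')\ge\kappa$ gives
\[
 g(i)+\ell(i,t')\le\max\bigl(E_\sigma(t')+1,\ g(i)+k\bigr)\le g(t)+k.
\]
By~\eqref{eq:scan}, the summary at $t$ has at most $k+t-t'$ entries. Two
consecutive segments before the last have at least $k$ points together,
so the terms $k$ sum to $O(n)$. The instances thus have total size
$O(n)$, and all stages take $O(n\log k)$ time and $O(n)$ space.

\paragraph*{Backtracking.}
In the full scan of stage $r$, link each point of $[t_{r-4},t_{r-2})$ to
its predecessor in $P$ at the time of insertion, if any. Summary entries
keep their old links and occupy their old cells. By induction, the links
from a point in cell $\rho$ trace a chain $C$ of $S$ whose first position
$i$ satisfies $g(i)+|C|=\rho$.

To unfold $E_\sigma(j)>0$, return to the instance of its stage $r$. Run a
plain scan leftwards from $j$ with comparisons reversed, using
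Lemma~\ref{lem:fingers} and predecessor links. This gives all $\ell(i,j)$
in the instance, a start attaining $T(j)$, and a longest chain between
that start and $j$. If the chain uses summary entries and the last of them
is the $h$th, it uses at most $h$. Replace them by the linked chain of
that entry, whose cell is $g(t_{r-4})+h$.

We obtain a chain $C$ of $S$ with first position $i$ and
$g(i)+|C|\ge T(j)$. It has at least $\kappa$ points. This is clear if
nothing was replaced. Otherwise $i<t_{r-4}\le\phi(j)$, so
$g(i)+\ell(i,j)\le T(j)$ and $|C|\ge\ell(i,j)\ge\kappa$. In particular
$i<t_r$, and we continue with $E_{\bar\sigma}(i)=g(i)$ in an earlier
stage. No stage is visited twice, so backtracking takes $O(n\log k)$
time. \qed

\section{Further questions}

With three colours and runs of at least $q+1$ points, one might expect the
guarantee $\ceil{n/q^2}$ for $n\ge2q^3$. This fails for $q=2$ and $n=22$.
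Take, in order, copies $A,B,C$ of $\{0,1\}^3$, and delete $000$ and $111$
from $B$. Order each part lexicographically and colour its pairs by the
first differing coordinate. Join $A$ to $v\in B$ in a colour $i$ with
$v_i=1$, join $v$ to $C$ in a colour $i$ with $v_i=0$, and join $A$ to $C$
arbitrarily. No part contains a three-point chain, and no pair inside $B$
extends to one. A rollercoaster thus has at most $2+1+2<\ceil{22/4}$
points. What is the exact guarantee for three or more colours? We also
leave open the question from~\cite{KM} of whether a rollercoaster of the
guaranteed length can be found in $O(n)$ time independently of $k$.

\appendix
\section*{Technical appendix}
Appendix~\ref{app:nested} solves an arbitrary instance in $O(M\log M)$
time. Appendix~\ref{app:reduce} replaces $\log M$ by $\log k$, proving
Proposition~\ref{prop:extension}.

\section{Evaluating many scans together}\label{app:nested}

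An \emph{event list} $X$ is a sequence of \emph{insertions} and
\emph{removals} with distinct heights in $[\nu]$. We execute it on a set
$P_X$, initially empty. An insertion adds its height. A removal deletes
the least element above its height, and \emph{fails} if there is none.
Let $F(X)$ count the failures, and let $\delta(X)$ be the number of
removals minus the number of insertions. At the end,
\begin{equation}\label{eq:fail}
 F(X)=\delta(X)+|P_X|.
\end{equation}

Applying one event to two sets $P\subseteq P'$ preserves the inclusion:
if the element deleted from $P'$ lies in $P$, it is deleted from $P$ as
well. We call this \emph{monotonicity}. It implies that adding removals to
a list can only shrink the set at each moment.

The \emph{gap} of an event is the pair of consecutive elements of
$P_X\cup\{0,\nu+1\}$ enclosing its height just before it is executed. The
gap is \emph{inner} if both ends are in $P_X$ and the lower end is above
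some event not yet executed.

\subsection{Splitting an event list}

A \emph{split} of a list is a partition into sublists $(U,D)$ such that
each event of $D$ is lower than all later events of $U$.

\begin{lemma}\label{lem:use}
Let $(U,D)$ be a split of $X$.
\begin{enumerate}
\item[(a)] If $U$ ends with an empty set, then $F(X)=\delta(U)+F(D)$, and
an event with an inner gap in $D$ has the same inner gap in $X$.
\item[(b)] If $F(D)=0$, then $F(X)=F(U)$, and an event with an inner gap
in $U$ has the same inner gap in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Execute the three lists side by side.

(a) Every element of $P_U$ is later deleted by a lower event of $U$. It is
therefore above all events of $D$ executed so far. We claim that
$P_X=P_D\cup Q$ for some $Q\subseteq P_U$. Insertions preserve this. A
removal of $U$ is above $P_D$, so it acts only on $Q$, and monotonicity
applies. A removal of $D$ that succeeds in $P_D$ deletes the same element
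from $P_X$, since $Q$ is above $P_D$. One that fails in $P_D$ can only
shrink $Q$. This proves the claim. Consecutive elements of $P_D$ are thus
consecutive in $P_X$. The two sets agree at the end, and
\eqref{eq:fail} gives the count.

(b) Let $h$ be the least height of an unexecuted event of $U$, or
$\infty$. It never decreases, and all executed events of $D$ are below it.
We claim that $P_D\subseteq P_X$, and that $P_X$ and $P_U$ agree above
$h$. An event of $U$ has height at least $h$, so it acts identically on
$P_X$ and $P_U$ and deletes no element of $P_D$. An insertion of $D$ adds
an element below $h$. A removal of $D$ succeeds in $P_D$. Hence it
succeeds in $P_X$, where it deletes an element that is no higher, and so
is below $h$. Monotonicity preserves $P_D\subseteq P_X$. This proves the
claim and the count. An inner gap in $U$ lies above $h$, so it is also a
gap in $X$.

In both cases the gap remains inner, because $X$ contains the unexecuted
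events of the sublist.
\end{proof}

\begin{lemma}\label{lem:find}
Let $Y'$ be obtained from a list $Y$ by omitting some removals. Given the
execution of $Y'$, we can find in linear time a split $(U,D)$ of $Y$ such
that $U\cap Y'$ ends with an empty set, $F(D\cap Y')=0$, and no event of
$U$ is later than all removals of $Y'$.
\end{lemma}
\begin{proof}
Read $Y$ backwards, starting with $h=\infty$. Consider an event of height
$y$. If it is a removal of $Y'$ that fails or deletes an element above
$h$, replace $h$ by $\min(h,y)$. Then put the event in $U$ if $y\ge h$,
and in $D$ otherwise. As $h$ only decreases, this is a split, and the last
assertion holds.

When a removal lowers $h$ to $y$, the set $P_{Y'}$ at that removal has no
element between $y$ and the old $h$. So an element of the set that is
below $h$ stays below $h$ until we reach its insertion. It follows that
insertions that are never deleted go to $D$, and that a removal deleting
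an element below $h$ goes to $D$ with that insertion. A removal deleting
an element above $h$ goes to $U$ with that insertion. Failing removals go
to $U$.

Thus no removal is separated from the element it deletes. By induction,
each removal behaves in its own part as it did in $Y'$, which proves the
lemma.
\end{proof}

\subsection{The recursion and its searches}

Let $X$ have $\nu$ events, indexed in order, and let $m\le\nu$. Give each
removal a \emph{release number} in $[m+1]$. For a sublist $Y$, let
$Y(s,t)$ consist of its insertions and those of its removals with release
number at most $s$ and index at most $t$. Fix a constant-time test. For
$s\in[m]$, let $\tau_s$ be the least $t\in[\nu]$ for which
$(s,t,F(X(s,t)))$ passes the test, or $\nu$ if there is none.

\begin{proposition}\label{prop:nested}
If $\tau_1\le\cdots\le\tau_m$, then all $\tau_s$ and all $F(X(s,\tau_s))$
can be computed in $O(\nu\log\nu)$ time and $O(\nu)$ space.
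\end{proposition}
\begin{proof}
The \emph{scale} of a gap $(z,z')$ is $\floor{\log_2(z'-z)}$. Let
$\lambda_s(e)$ be the scale of the gap of $e$ in $X(s,\nu)$. For an
omitted event, use the set at the moment when it would be executed. By
monotonicity, $\lambda_s(e)$ is nondecreasing in $s$.

\emph{The recursion.} A call receives a sublist $Y$, ranges $[s_1,s_2]$
and $[t_1,t_2]$, and offsets $A(s)$. For all $s$ and $t$ in these ranges,
it has the following invariants.
\begin{enumerate}
\item We have $\tau_s\in[t_1,t_2]$, and all indices in $Y$ are at most
$t_2$.
\item We have $F(X(s,t))=A(s)+F(Y(s,t))$, and an event with an inner gap
in $Y(s,t)$ has the same inner gap in $X(s,t)$.
\item Each $e\in Y$ stores an interval $I(e)$, independent of $s$, that
contains $\lambda_s(e)$.
\end{enumerate}
Initially $Y=X$, the ranges are $[m]$ and $[\nu]$, all offsets are zero,
and $I(e)=[0,\floor{\log_2(\nu+1)}]$.

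Take the middle $s$ of $[s_1,s_2]$ and execute $Y(s,t_2)$. Its failures up
to index $t$ number $F(Y(s,t))$, so we learn $\tau_s$ and its count.
Ignoring later removals gives the execution of $Y'=Y(s,\tau_s)$. Apply
Lemma~\ref{lem:find}, and recurse on
\[
 (U,[s_1,s-1],[t_1,\tau_s])\qquad\text{and}\qquad
 (D,[s+1,s_2],[\tau_s,t_2]),
\]
omitting a call with an empty range. Invariant~1 is preserved. For
$(s',t')$ in the first call, $D(s',t')$ arises from $D\cap Y'$ by omitting
removals, so it has no failure. Lemma~\ref{lem:use}(b) gives invariant~2.
In the second call, $U(s',t')$ arises from $U\cap Y'$ by adding removals,
so it ends empty. Lemma~\ref{lem:use}(a) gives invariant~2 after we add
$\delta(U(s',t'))$ to $A(s')$. This amount does not depend on $t'$, since
the indices in $U$ are at most $\tau_s$. Prefix sums over release numbers
give all these amounts.

Apart from the execution, a call takes
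$O(1+|Y|+(s_2-s_1)+(t_2-t_1))$ time. At one depth the lists are disjoint
and the ranges overlap only at endpoints. This work totals
$O(\nu\log\nu)$.

\emph{One execution.} Keep the current set as a sorted doubly linked list.
Before each event, discard from the bottom all elements lower than every
unexecuted event of $Y(s,t_2)$, using precomputed suffix minima. No
removal could delete them. An event below or above all remaining elements
is handled in constant time. Any other event has an inner gap. By
invariants~1 and~2, its scale is $\lambda_s(e)$.

Store each pair $(z,z')$ of list neighbours in a table at address
$(\lambda,\floor{z/2^\lambda})$, where $\lambda$ is its scale. Lower ends
of distinct pairs of scale $\lambda$ differ by at least $2^\lambda$, so
there are no collisions. The table has $O(\nu)$ cells. With tabulated
logarithms, each change to the list updates it in constant time. A pair of
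scale $\lambda$ enclosing a height $y$ has $y-2^{\lambda+1}<z<y$. Reading
three cells therefore decides whether the gap around $y$ has scale
$\lambda$, and finds it if so. Call this a \emph{probe}. All calls share
one table, which is emptied by walking through the final list. Apart from
probes, an execution takes $O(1+|Y|)$ time.

\emph{Bounding the probes.} For an event $e$ with an inner gap, probe the
scales of $I(e)=[\lambda',\lambda'']$ alternately from its two ends. This
finds $\lambda=\lambda_s(e)$ after
\[
 O\bigl(1+\min(\lambda-\lambda',\lambda''-\lambda)\bigr)
\]
probes. After the split, replace $I(e)$ by $[\lambda',\lambda]$ if
$e\in U$, and by $[\lambda,\lambda'']$ if $e\in D$. Events that made no
probe keep their intervals. Invariant~3 is preserved because
$\lambda_s(e)$ is nondecreasing in $s$. Whichever side receives $e$, its
interval shrinks by at least $\min(\lambda-\lambda',\lambda''-\lambda)$.
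The interval starts with length $O(\log\nu)$, and $e$ belongs to
$O(\log\nu)$ calls. So $e$ makes $O(\log\nu)$ probes in total.

Finally, a call frees $Y$ after splitting it. Pending calls hold disjoint
lists and disjoint ranges of offsets, so the space is $O(\nu)$.
\end{proof}

\subsection{Solving an arbitrary instance}

\begin{lemma}\label{lem:small}
Every instance can be solved in $O(M\log(M+1))$ time and $O(M)$ space.
\end{lemma}
\begin{proof}
Sort the values and write the full scan as a list of $O(M)$ events. Point
$j$ becomes a removal immediately below $x_j$, with release number $1$,
followed by an insertion at $x_j$. Drops become removals with distinct
heights below all these events. If exactly the drops up to $\beta\le j$
are present, then \eqref{eq:scan} and~\eqref{eq:fail} show that the
failures up to the insertion of $x_j$ number
$\Phi_{\beta,j}(\infty)-g(1)$.

First use the auxiliary weights $g(i)=i$. Since
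$\ell(i,j)\le\ell(\beta,j)+\beta-i$ for $i\le\beta$, the count is
$\beta-1+\ell(\beta,j)$. Give the drop at $i$ release number $i$. Let the
test for $s$ accept at the insertion of a point $j\ge s$ if the count is
at least $s-1+\kappa$. As $\psi$ is nondecreasing,
Proposition~\ref{prop:nested} applies and yields $\psi$, hence also
$\phi$.

Now use the given weights. Give the drops at $i$ release number $\psi(i)$,
and let the test for $s$ accept at the insertion of $x_s$. The drops
present for $s$ are those up to $\phi(s)$. So the proposition yields
$T(s)-g(1)$ whenever $\phi(s)\ge1$.
\end{proof}

Performing the second step with weights $g(i)=i$ and a prescribed function
in place of $\phi$ gives the following.

\begin{corollary}\label{cor:windows}
Given $n$ distinct values and a nondecreasing function $\beta$ with
$1\le\beta(j)\le j$, all lengths $\ell(\beta(j),j)$ can be computed in
$O(n\log n)$ time and $O(n)$ space.
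\end{corollary}

\section{Reducing the logarithm: proof of
Proposition~\ref{prop:extension}}\label{app:reduce}

\begin{lemma}\label{lem:height}
An instance with $\ell(1,N)\le2k$ can be solved in $O(M\log k)$ time and
$O(M)$ space.
\end{lemma}
\begin{proof}
Put $K=2k$. By Lemma~\ref{lem:small}, we may assume $M>K^5$.

\emph{Passing to a word.} Let $P_i$ be the set of the plain scan started
at $i$. After position $j\ge i$ it has $\ell(i,j)$ elements, and
$P_1\supseteq\cdots\supseteq P_j$ by monotonicity. The $r$th smallest
element of $P_1$ has increasing ending rank $r$. A new point of rank $r$
is above the elements of $P_1$ of smaller rank and below the others. In
every $P_i$, it thus deletes the element of least rank at least $r$, if
any. Replace each value by its rank in $[K]$, regarding the later of two
equal letters as smaller. The plain scans of this word make the same
deletions, so $\ell$ and $T$ are unchanged. This takes $O(N\log K)$ time.
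From now on the set of any scan is a subset of $[K]$.

\emph{Skipping idle letters.} In a plain scan, a letter changes the set
$P$ exactly when it is absent from $P$. Each change increases
$\sum_{r\in P}(K+1-r)$, so there are at most $K^2$ changes. At every $K$th
position, store the next occurrence of each letter. This takes $O(N+K)$
time and space, and lets us find the next change in $O(K)$ time. We can
thus \emph{trace} a plain scan from any position and any set, listing all
its changes in $O(K^3)$ time.

\emph{Forming small instances.} Group the positions $i$ by the value of
$\floor{(i+g(i)-g(1))/K^5}$. There are $O(M/K^5)$ groups, each an
interval. For a group $[c,d]$, we compute $T(j)$ for all $j$ with
$\phi(j)\in[c,d]$. These $j$ form the interval $[\psi(c),\psi(d+1))$,
found by two traces. Replace the prefix before $c$ by its summary, which
has at most $K$ entries. One full scan with binary search supplies the
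summaries for all groups in $O(M\log K)$ time.

The entries of the summary have equal weights. So the only starts needed
for these $T(j)$ are its first entry, if any, and the positions in
$[c,d]$. After position $d$, the plain scans from these starts have nested
sets, and hence at most $K+1$ different sets. Binary search over the
starts finds them with $O(K\log K)$ traces. Tracing them onwards gives
$O(K^3)$ positions at which one of them changes. Delete all other
positions after $d$, and give the retained ones weight $g(d)$.

The deletions affect none of these scans, and cannot increase $\ell$ for
another start. For each required $j$, the value $T(j)$ is therefore the
answer in the new instance at the last retained position not after $j$.
That instance has size $O(K^5)$, so Lemma~\ref{lem:small} solves it in
$O(K^5\log K)$ time. This also covers the traces. Treating the groups one
at a time gives the stated bounds.
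\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
Put $c_0=1$ and $c_{r+1}=\psi(c_r)$ until $N+1$ is reached. Patience
sorting finds these positions in $O(N\log k)$ time. For $j<c_1$ we have
$T(j)=-\infty$. For $c_{r+1}\le j<c_{r+2}$ we have $\phi(j)\ge c_r$, so
\[
 T(j)=\max\bigl(T_r(j),\ \Phi_{c_r,j}(\infty)\bigr),
\]
where $T_r$ solves the instance restricted to $[c_r,c_{r+2})$. The
increasing chains of that instance have fewer than $2k$ points, and the
restricted instances have total size $O(M)$. Lemma~\ref{lem:height} gives
all $T_r$ in $O(M\log k)$ time.

For the second terms, run the full scan and pause it after the drops at
each $c_r$. Continue without drops through position $c_{r+2}-1$, reading
off $\Phi_{c_r,j}(\infty)$ from~\eqref{eq:scan}. Then undo the array
changes and resume. A point $j\in[c_r,c_{r+1})$ is processed at most three
times, with bounds $j$, $c_r$ and $c_{r-1}$. Each of these is a
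nondecreasing function of $j$. Applying Lemma~\ref{lem:fingers} to each,
with separate search positions, gives $O(M\log k)$ time. The array and the
record of changes take $O(M)$ space.
\end{proof}

\end{document}
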